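\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\dend}{\operatorname{end}_{\to}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The recursion for chain polynomials]{A short proof of the recursion for matrix factorizations of chain polynomials}
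\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polishchuk and Varolgunes proved that the directed $A_\infty$-categories of the Aramaki--Takahashi exceptional collections satisfy a recursion in the number of variables. We give a short proof of their theorem, including the shifts. It rests on a Koszul duality between the attracting and the repelling subspaces of a $\mathbb{G}_m$-action preserving a potential, and it uses neither variation of GIT quotients nor computations with mutations.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{chain polynomial} with exponents $a=(a_1,\ldots,a_n)\in\Z_{>1}^n$ is
$$p_a=x_1^{a_1}x_2+\ldots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}.$$
Takahashi's homological form of Berglund--H\"ubsch mirror symmetry predicts that its category $\MF_\Gamma(p_a)$ of maximally graded matrix factorizations is derived equivalent to the Fukaya--Seidel category of $p_{(a_n,\ldots,a_1)}$. For $n=2$ this is a theorem of Habermann and Smith \cite{HS}.

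Full exceptional collections in $\MF_\Gamma(p_a)$ were found by Hirano and Ouchi \cite{HO} and by Aramaki and Takahashi \cite{AT}. The latter, called the \emph{AT-collection}, consists of
$$\mu^\vee(a)=a_1\cdots a_n-a_1\cdots a_{n-1}+\ldots+(-1)^n$$
successive twists of one Koszul matrix factorization $E_a$. Let $AT(a)$ be its directed $A_\infty$-category. Polishchuk and Varolgunes \cite{PV} proposed to prove mirror symmetry by showing that $AT(a)$ and its expected mirror obey the same recursion in $n$. They established the recursion for $AT(a)$ and sketched an argument on the symplectic side. Here we reprove their theorem on $AT(a)$. We make no claims about the symplectic side.

\subsection{The recursion and the main theorem}
Let $\cA$ be a directed $A_\infty$-category and let $N$ be a positive integer. The recursion $\cR$ of \cite{PV} with number $N$ has three steps (see Section \ref{ss-directed} for the terminology).
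\begin{itemize}
\item In the helix generated by the objects of $\cA$, select $N$ consecutive terms, the last of which is the first object of $\cA$.
\item Form the directed category of this sequence.
\item Pass to its right dual.
\end{itemize}
Put $a-=(a_1,\ldots,a_{n-1})$. The category $AT(\varnothing)$ has one object, with endomorphisms $\C$.

\begin{thm}[\cite{PV}; see Theorem \ref{thm-main} for the shifts]\label{thm-intro}
For $n\ge1$, the recursion $\cR$ with number $\mu^\vee(a)$ turns $AT(a-)$ into $AT(a)$, up to shifts of the objects.
\end{thm}

\subsection{More details on the proof}
The argument of \cite{PV}, which is the only earlier one that we know, has three stages. Variation of GIT gives an embedding of $\MF_\Gamma(p_{a-})$ into $\MF_\Gamma(p_a)$. A mutation matches its image with an initial segment of the AT-collection. The rest of the collection is then recovered block by block, using iterated adjoint functors and the Frobenius and commutativity properties of the Ext-algebra.

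We treat the whole collection at once, by moving both sides of the recursion to the category of matrix factorizations of
$$W_{a-}=x_1^{a_1}x_2+\ldots+x_{n-1}^{a_{n-1}}x_n.$$
This potential is invariant under a $\mathbb{G}_m$-action whose weights alternate in sign. Let $P$ and $Q$ be the Koszul factorizations of the ideals $(x_n,x_{n-2},\ldots)$ and $(x_{n-1},x_{n-3},\ldots)$. There are three observations.
\begin{itemize}
\item The twists of $P$ compute $AT(a)$. Indeed, a coefficient put in front of the omitted monomial $x_n^{a_n}$ has too large a weight to affect the morphisms in question.
\item The twists of $Q$ compute the directed category of the helix of $AT(a-)$, by setting $x_n=1$.
\item The twists of $Q$ are left dual to the twists of $P$. This holds for every invariant potential, and follows by resolving the residue field in two ways.
\end{itemize}

Several of the ideas come from earlier work. Favero, Kaplan and Kelly \cite{FKK} related chain polynomials of different lengths by adding a variable and using the alternating weights, and \cite{PV} builds on their construction. Koszul duality between complementary linear subspaces appears in work of Shoikhet \cite{Sh} and of Calaque, Felder, Ferrario and Rossi \cite{CFFR} on deformation quantization. Our weight estimates are elementary instances of those behind the window theorems \cite{Segal,HL,BFK}.

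The proof does not depend on these results, or on any statement of \cite{PV}. Apart from the standard formalism of exceptional collections, the only theorem that we quote is the formula \eqref{eq-serre} for the Serre functor.

\subsection*{Structure of the paper}
Section \ref{s-duality} fixes conventions and proves the duality for a general invariant potential. Section \ref{s-chain} is about chain polynomials. We compare morphisms for the different potentials in Section \ref{ss-special}, find the helix in Section \ref{ss-helix}, and deduce the theorem in Section \ref{ss-recursion}.

\section{Koszul duality for an invariant potential}\label{s-duality}

\subsection{Directed categories, dual collections and helices}\label{ss-directed}
We work over $\C$ and refer to \cite[Ch.~I]{Seidel} for the formalism. We write $\hom$ for morphism complexes, $\Hom^*$ for their cohomology, and $\langle\ldots\rangle$ for the triangulated subcategory generated by some objects.

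Given objects $X_1,\ldots,X_N$ of a dg- or $A_\infty$-category, the directed category $\dend(X_1,\ldots,X_N)$ has morphism complexes $\hom(X_i,X_j)$ for $i<j$, scalars for $i=j$, and zero for $i>j$. An \emph{equivalence} of directed categories, written $\simeq$, is an $A_\infty$-quasi-isomorphism preserving the order of the objects. Up to equivalence, $\dend(X_1,\ldots,X_N)$ depends only on the isomorphism classes of the $X_i$. It is unchanged by applying a dg-functor that is bijective on $\Hom^*(X_i,X_j)$ for $i<j$.

Let $\cA$ be a directed category with objects $P_0,\ldots,P_{N-1}$ and finite-dimensional $\Hom^*$-spaces. Its \emph{left dual} collection is the full exceptional collection $G_{N-1},\ldots,G_0$ in $\Tw(\cA)$ such that $\Hom^*(P_i,G_j)$ is $\C$ in degree $0$ for $i=j$, and vanishes otherwise. We set
$$\cA^!=\dend(G_{N-1},\ldots,G_0).$$
The inverse operation is called the \emph{right dual}; thus $\cA$ is the right dual of $\cA^!$.

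The Yoneda embedding of $\Tw(\cA)$ into the dg-category $\Mod(\cA)$ of right $A_\infty$-modules sends $G_j$ to a module with cohomology $\C[0]$ at $P_j$ and zero elsewhere. Any such module $M$ is quasi-isomorphic to the simple module at $P_j$: pass to the submodule $M_{\le j}$ and then to its quotient $M_{\le j}/M_{<j}$. So any modules with this cohomology can be used to compute $\cA^!$.

The \emph{helix} of an exceptional collection $H_0,\ldots,H_{m-1}$ is its extension to a sequence $(H_i)_{i\in\Z}$ with $H_{i-m}=\cS H_i$, where $\cS$ is the Serre functor of $\langle H_0,\ldots,H_{m-1}\rangle$.

\subsection{Koszul matrix factorizations}
Let $S$ be a polynomial ring graded by an abelian group with a distinguished element $T$. We assume that the degrees of the variables lie in a subgroup of index two that does not contain $T$. Let $w\in S$ have degree $2T$; we allow $w=0$.

An object of the dg-category $\MF(w)$ is a graded free $S$-module $M$ of finite rank with an endomorphism $\delta$ of degree $T$ such that $\delta^2=w$. The space $\hom^k(M,M')$ consists of the $S$-linear maps of degree $kT$. Twists are defined by $M(\ell)_g=M_{g+\ell}$. Thus $M(T)\simeq M[1]$, and $\hom^k(M,M'(\ell))$ consists of the maps of degree $\ell+kT$. The complex $\hom(M,Z)$ is defined in the same way for a graded $S/(w)$-module $Z$, equipped with $\delta=0$.

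Suppose that an ideal $I$ is generated by a homogeneous regular sequence $f_1,\ldots,f_r$, and that $w=\sum f_jg_j$ with $g_j$ homogeneous. The associated Koszul factorization is
$$\stab(I)=S\otimes{\textstyle\bigwedge}(\theta_1,\ldots,\theta_r),\qquad
\delta=\sum_j(f_j\partial_{\theta_j}+g_j\theta_j),\qquad \deg\theta_j=\deg f_j-T.$$
The next lemma is standard; cf.\ \cite[Lem.~4.2]{Dyck}.

\begin{lem}\label{lem-stab}
For each $M\in\MF(w)$, the augmentation $\stab(I)\to S/I$ induces a quasi-isomorphism $\hom(M,\stab(I))\to\hom(M,S/I)$.
\end{lem}

\begin{proof}
The map is surjective. Decompose its kernel according to the number of $\theta$'s. The part $\sum f_j\partial_{\theta_j}$ of the differential lowers this number by one, and is exact on the kernel by regularity. The other parts do not lower it. Hence the lowest component of a cocycle can be removed by subtracting a coboundary, and after finitely many steps nothing is left.
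\end{proof}

In particular, the isomorphism class of $\stab(I)$ depends only on $I$. We will use the lemma in two ways.

First, let $I'$ be a second ideal of the same kind. Then $\Hom^k(\stab(I),\stab(I')(\ell))$ is the cohomology in degree $\ell+kT$ of
\begin{equation}\label{eq-hom}
S/I'\otimes{\textstyle\bigwedge}(\xi_1,\ldots,\xi_r),\qquad
d=\sum_j(\pm f_j\xi_j\pm g_j\partial_{\xi_j}),\qquad \deg\xi_j=T-\deg f_j.
\end{equation}

Second, say that an object $X$ is \emph{built from} a list $X_1,\ldots,X_k$ if it is an iterated extension of shifts of the $X_i$, with each entry of the list used once. Then each of $X,X_1,\ldots,X_k$ lies in the triangulated subcategory generated by the others. Suppose that $S/I$ has a finite resolution with terms, or a finite filtration with subquotients, that are sums of modules $(S/I_i)(\ell_i)$, where the $I_i$ are ideals as above. Then $\stab(I)$ is built from the objects $\stab(I_i)(\ell_i)$. This follows from Lemma \ref{lem-stab} and the dg Yoneda lemma, since $Z\mapsto\hom(-,Z)$ is an exact functor to dg-modules over $\MF(w)$.

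\subsection{Dual exceptional collections}
Now let the grading group be $\Z\tau\oplus\Z T$. We call the coefficient of $\tau$ the \emph{weight}, and write $M(i)=M(i\tau)$. Assume that
$$S=\C[u_1,\ldots,u_r,v_1,\ldots,v_s],$$
where the $u_j$ have positive weights and the $v_j$ have negative weights. Every monomial of $w$ is nonconstant and has weight zero, so $w$ lies in both of the ideals $(u)$ and $(v)$. Set
$$P=\stab(v),\qquad Q=\stab(u),\qquad F=Q\Bigl(sT-\sum_j\deg v_j\Bigr).$$

\begin{lem}\label{lem-weights}
\leavevmode
\begin{enumerate}
\item[(a)] $\Hom^*(P(i),P(j))$ is finite-dimensional. It is zero for $i>j$ and $\C[0]$ for $i=j$.
\item[(b)] $\Hom^*(F(i),F(j))=0$ for $i<j$.
\item[(c)] $\Hom^*(P(i),F(j))$ is $\C[0]$ for $i=j$ and zero otherwise.
\item[(d)] $F(j)$ lies in the subcategory generated by the $P(i)$ with $i\le j$ and the $F(i)$ with $i<j$.
\end{enumerate}
\end{lem}

\begin{proof}
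For $I=I'=(v)$, the complex \eqref{eq-hom} is $\C[u]\otimes\bigwedge(\xi)$, and all the generators $u_j$, $\xi_j$ have positive weight. This gives (a). For $I=I'=(u)$ all the generators have negative weight, which gives (b).

For (c), write $w=\sum v_jg_j$. Each $g_j$ has positive weight, so it lies in $(u)$. Thus for $I=(v)$ and $I'=(u)$, the complex \eqref{eq-hom} is the Koszul complex $\C[v]\otimes\bigwedge(\xi)$ with $d=\sum\pm v_j\xi_j$. Its cohomology is spanned by $\xi_1\cdots\xi_s$, which has degree $sT-\sum\deg v_j$.

For (d) we may take $j=0$. The Koszul resolution of $\C$ over $S/(v)=\C[u]$ shows that $\stab(u,v)$ is built from objects $P(i)$ with $i\le0$. The Koszul resolution of $\C$ over $S/(u)=\C[v]$ shows that it is also built from the objects $Q(-\sum_{k\in K}\deg v_k)$, where $K\subset\{1,\ldots,s\}$. The full set $K$ contributes a shift of $F$, and every other $K$ contributes a shift of some $F(i)$ with $i<0$. Together these two facts give (d).
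\end{proof}

\begin{prop}\label{prop-duality}
For every $N\ge1$,
$$\dend(P,P(1),\ldots,P(N-1))^!\simeq\dend(Q(N-1),\ldots,Q(1),Q).$$
\end{prop}

\begin{proof}
Let $\cA=\dend(P,\ldots,P(N-1))$, and consider the dg-functor
$$Y:\MF(w)\to\Mod(\cA),\qquad X\mapsto\hom(-,X)|_{\cA}.$$
We use parts (a)--(d) of Lemma \ref{lem-weights}. By (c), the modules $YF(N-1),\ldots,YF$ compute $\cA^!$. Fix $j$ with $0\le j<N$. The objects $X$ for which
$$Y:\Hom^*(X,F(j))\to\Hom^*(YX,YF(j))$$
is bijective form a triangulated subcategory.

This subcategory contains $P(i)$ for $0\le i<N$ by the Yoneda lemma, since $YP(i)$ is quasi-isomorphic to the corresponding representable module by (a). It also contains $P(i)$ and $F(i)$ for $i<0$. Indeed, for these $X$ the source vanishes by (c) and (b), while $YX$ is acyclic by (a) and (c). By (d) and induction on $i$, it contains $F(i)$ for all $i<N$.

Therefore $\cA^!\simeq\dend(F(N-1),\ldots,F)$. Twisting all the objects simultaneously, we can replace $F$ by $Q$.
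\end{proof}

\section{Chain polynomials}\label{s-chain}

\subsection{Basic definitions}
Let $a\in\Z_{>1}^n$, where $n\ge0$. Put $d_j=a_1\cdots a_j$ (so $d_0=1$), and
$$\mu_{-1}=0,\qquad \mu_j=d_j-\mu_{j-1}.$$
Then $\mu_n=\mu^\vee(a)$ and $1\le\mu_n\le d_n$. In the group $\Lambda=\Z\ov x_1\oplus\Z T$, define
$$\ov x_{j+1}=2T-a_j\ov x_j\quad(1\le j\le n),\qquad \tau=\tau_a=(-1)^n\ov x_1.$$
We give the variable $x_j$ the degree $\ov x_j$. Its weight with respect to $\tau$ is $(-1)^{n+1-j}d_{j-1}$. So the variables of negative weight are indexed by
$$J=\{j\mid 1\le j\le n,\ j\equiv n \bmod 2\}.$$

Consider the $\Lambda$-graded ring $\C[x_1,\ldots,x_{n+1}]$ with the potential
$$W_a=\sum_{j=1}^nx_j^{a_j}x_{j+1}=\sum_{j\in J}x_jg_j,\qquad
g_j=x_{j-1}^{a_{j-1}}+x_j^{a_j-1}x_{j+1},$$
where the first summand of $g_j$ is omitted for $j=1$. Let
$$\bE_a=\stab(x_j\mid j\in J)\in\MF(W_a).$$

Setting $x_{n+1}=1$ turns $W_a$ into $p_a$, and the grading group into $\wt L_a=\Lambda/\Z\ov x_{n+1}$. This is the maximal grading group of $p_a$ with half of $\deg p_a$ adjoined. The $\wt L_a$-graded factorizations of $p_a$ form the category $\MF_\Gamma(p_a)$. The Aramaki--Takahashi object and category are
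$$E_a=\bE_a|_{x_{n+1}=1},\qquad AT(a)=\dend(E_a,E_a(1),\ldots,E_a(\mu_n-1)).$$
Integer twists of $\bE_a$ and $E_a$ always refer to $\tau_a$. Note that $\tau_{a-}=-\tau_a$.

\subsection{Two specializations}\label{ss-special}

\begin{lem}\label{lem-special}
\leavevmode
\begin{enumerate}
\item[(i)] Restriction to $x_{n+1}=0$ is bijective on $\Hom^*(\bE_a,\bE_a(i))$ for $i<d_n$.
\item[(ii)] Restriction to $x_{n+1}=1$ is bijective on $\Hom^*(\bE_a,\bE_a(i))$ for $i>-\mu_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The variable $t=x_{n+1}$ has degree $d_n\tau+cT$ for an even integer $c$. Let $C_i=\hom(\bE_a,\bE_a(i))$, and let $\ov C_i$ be the corresponding complex for $\bE_a|_{t=0}$. Since $C=\bigoplus C_i$ is free over $\C[t]$, there are exact sequences
\begin{equation}\label{eq-ses}
0\to C_{i-d_n}[-c]\xrightarrow{\ t\ }C_i\to\ov C_i\to0.
\end{equation}
By Lemma \ref{lem-weights}(a), applied to $W_a$, the first term is acyclic for $i<d_n$. This proves (i).

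Next we compute the cohomology of $\bigoplus\ov C_i$, as is done for $E_a$ in \cite[Sec.~4.1]{AT}. Since all $a_j\ge2$, the complex \eqref{eq-hom} is
$$\C[x_{n-1},x_{n-3},\ldots]\otimes{\textstyle\bigwedge}(\xi_j\mid j\in J),\qquad
d=\sum_{j\in J,\ j>1}\pm x_{j-1}^{a_{j-1}}\partial_{\xi_j}.$$
Its cohomology is $\C[x_{n-1},x_{n-3},\ldots]/(x_{n-1}^{a_{n-1}},x_{n-3}^{a_{n-3}},\ldots)$, tensored with $\bigwedge(\xi_1)$ if $n$ is odd. Here $x_k^{a_k-1}$ has weight $d_k-d_{k-1}$ and $\xi_1$ has weight $1$. So the top weight is
$$d_{n-1}-d_{n-2}+d_{n-3}-\ldots=\mu_{n-1},$$
and $\ov C_i$ is acyclic for $i>\mu_{n-1}$.

If $i>-\mu_n$, then $i+d_n>\mu_{n-1}$. By \eqref{eq-ses}, all the arrows in
$$C_i\xrightarrow{\ t\ }C_{i+d_n}[c]\xrightarrow{\ t\ }C_{i+2d_n}[2c]\xrightarrow{\ t\ }\cdots$$
are then quasi-isomorphisms. The complex $\hom(E_a,E_a(i))$ is the part of $C/(t-1)C$ given by the quotient of $\bigoplus_{k\in\Z}C_{i+kd_n}[kc]$ by the relations $f=tf$. This is the direct limit of the sequence above, which proves (ii).
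\end{proof}

Part (ii) and Lemma \ref{lem-weights}(a) show in particular that the AT-collection is exceptional.

\subsection{The Serre functor and the helix}\label{ss-helix}
The next lemma is due to Aramaki and Takahashi, who argue by induction on $n$; see \cite[Sec.~4.2]{AT} and the comments in \cite[Sec.~3.3]{PV}. We give a direct proof.

\begin{lem}\label{lem-twist}
The subcategory $\cC=\langle E_a,\ldots,E_a(\mu_n-1)\rangle$ is preserved by all twists.
\end{lem}

\begin{proof}
For $n=0$ all twists are shifts, so let $n\ge1$ and $S=\C[x_1,\ldots,x_n]$. Put
$$h_n=x_n^{a_n},\qquad h_j=x_j^{a_j}+x_{j+1}^{a_{j+1}-1}x_{j+2}\quad(j\in J,\ j<n).$$
Let $I$ be generated by $h_n,h_{n-2},\ldots$, followed by $x_1$ if $n$ is even. Each of these is monic in a variable absent from its predecessors, so the sequence is regular. We have
$$p_a=h_n+\sum_{j\in J,\ j<n}x_{j+1}h_j\qquad(\text{plus }x_1^{a_1}x_2\text{ if $n$ is even}).$$
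The coefficient of $h_n$ is $1$. Hence $\stab(I)$ is contractible: if $\theta$ is the generator attached to $h_n$, then $\delta\partial_\theta+\partial_\theta\delta=1$.

The module $S/I$ is free over $\C[x_n]/(x_n^{a_n})$. Its filtration by powers of $x_n$ therefore has subquotients $(S/(I,x_n))(-e\ov x_n)$, where $0\le e<a_n$. Modulo $x_n$ we have $h_{n-2}=x_{n-2}^{a_{n-2}}$, so we can repeat this with $x_{n-2}$, and so on. We find that $\stab(I)$ is built from the objects
$$R\Bigl(\sum_{j\in J}e_jd_{j-1}\Bigr),\qquad 0\le e_j<a_j,$$
where $R=\stab(I+(x_j\mid j\in J))$. The smallest twist is $0$, the largest is $\sum_{j\in J}(d_j-d_{j-1})$, and each of these occurs once.

If $n$ is odd, the largest twist is $\mu_n$ and $R=E_a$. If $n$ is even, it is $\mu_n-1$ and $R$ is the cone of $x_1:E_a(-1)\to E_a$. In both cases the zero object is built from objects $E_a(i)$, with $i$ in an interval $[i_0,i_0+\mu_n]$, and each endpoint occurs exactly once. So the object at either endpoint is generated by the others. After twisting, this gives
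$$\langle E_a(i),\ldots,E_a(i+\mu_n-1)\rangle=\langle E_a(i+1),\ldots,E_a(i+\mu_n)\rangle$$
for every $i$. Since $\tau$ and $T$ generate $\wt L_a$, the lemma follows.
\end{proof}

By Auslander--Reiten duality for isolated singularities (see \cite[Prop.~2.9]{AT}), the homotopy category of $\MF_\Gamma(p_a)$ has the Serre functor
\begin{equation}\label{eq-serre}
M\mapsto M(-\ov x_1-\ldots-\ov x_n)[n].
\end{equation}
To express it through $\tau$, let $\mu(a_1,\ldots,a_j)$ be the Milnor numbers, given by $\mu(\varnothing)=1$ and $\mu(a_1,\ldots,a_j)=a_j\,\mu(a_1,\ldots,a_{j-1})+(-1)^j$. Induction on $j$ gives
$$\ov x_{j+1}=(-1)^j\bigl(d_j\ov x_1-2(d_j-\mu(a_1,\ldots,a_j))T\bigr).$$
Sum this over $0\le j\le n$, and recall that $\ov x_{n+1}=0$ in $\wt L_a$. Then \eqref{eq-serre} becomes
\begin{equation}\label{eq-ma}
M\mapsto M(-\mu_n)[n+2m(a)],\qquad
m(a):=\sum_{j=0}^n(-1)^j\bigl(d_j-\mu(a_1,\ldots,a_j)\bigr).
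\end{equation}
This is the integer $m(a)$ of \cite{PV}. By Lemma \ref{lem-twist}, the functor \eqref{eq-ma} restricts to an autoequivalence of $\cC$, which is then the Serre functor of $\cC$. We have proved the following.

\begin{cor}\label{cor-helix}
The helix of the AT-collection is
$$H_i=E_a(i)\bigl[-\lfloor i/\mu_n\rfloor\,(n+2m(a))\bigr],\qquad i\in\Z.$$
\end{cor}

\subsection{Proof of the recursion}\label{ss-recursion}

\begin{thm}\label{thm-main}
Let $n\ge1$ and $N=\mu^\vee(a)$. Let $(H_i)$ be the helix in $\MF_\Gamma(p_{a-})$ with $H_i=E_{a-}(i)$ for $0\le i<\mu^\vee(a-)$, and set
$$F_{-i}=H_{-i}\Bigl[-\Bigl\lceil\frac{i}{\mu^\vee(a-)}\Bigr\rceil\bigl(n+2m(a-)-1\bigr)\Bigr].$$
Then $F_{-i}\simeq E_{a-}(-i)$, and the right dual of $\dend(F_{-N+1},\ldots,F_0)$ is equivalent to $AT(a)$.
\end{thm}

\begin{proof}
The first assertion is Corollary \ref{cor-helix} for $a-$. It remains to show that
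$$AT(a)^!\simeq\dend(E_{a-}(-N+1),\ldots,E_{a-}).$$
Consider the potential $W_a|_{x_{n+1}=0}=W_{a-}$ on $\C[x_1,\ldots,x_n]$, and measure weights by $\tau_a$. The negative variables are $x_n,x_{n-2},\ldots$ and the positive ones are $x_{n-1},x_{n-3},\ldots$. So the objects of Proposition \ref{prop-duality} are
$$P=\bE_a|_{x_{n+1}=0},\qquad Q=\bE_{a-}.$$
Since $N\le d_n$, Lemma \ref{lem-special}(ii) and (i) give
$$AT(a)\simeq\dend(\bE_a,\ldots,\bE_a(N-1))\simeq\dend(P,\ldots,P(N-1)).$$
We have $Q(i\tau_a)=\bE_{a-}(-i)$. Hence Proposition \ref{prop-duality}, followed by Lemma \ref{lem-special}(ii) for $a-$, gives
\[AT(a)^!\simeq\dend(\bE_{a-}(-N+1),\ldots,\bE_{a-})\simeq\dend(E_{a-}(-N+1),\ldots,E_{a-}).\qedhere\]
\end{proof}

Shifting the objects of a directed category only shifts the objects of its right dual, so Theorem \ref{thm-intro} follows.

\begin{rmk}
In \cite[Thm.~3.6.6]{PV} the shifts are written with $\lfloor i/\mu^\vee(a-)\rfloor$. This is the formula for the helix generated by the segment of the twists that ends with $E_{a-}$, that is, with $H_i=E_{a-}(i)$ for $-\mu^\vee(a-)<i\le0$. That normalization is the one used in \cite[Prop.~3.6.5]{PV}, from which the theorem is deduced there. For the segment that begins with $E_{a-}$, the floor has to be replaced by the ceiling, as above. By \eqref{eq-ma}, both prescriptions give $F_{-i}\simeq E_{a-}(-i)$, so our proof covers both.
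\end{rmk}

\end{document}
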